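# An elementary proof of the $\mathfrak{sl}_3$ Selberg integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $\mathfrak{sl}_3$ Selberg integrals of Tarasov and Varchenko, for all $k_1\ge k_2$ and on their original integration chain. We place the second group of variables on one ellipse around $[0,1]$, where integration by parts gives a two-term recurrence. Flattening the ellipse then produces the sine coefficients of the chain. Beyond basic analysis, we use only Selberg's integral and Carlson's theorem.

## 1. The theorem and its earlier proofs

Write $\Delta(x)=\prod_{i<j}|x_i-x_j|$ and $(z)_p=\Gamma(z+p)/\Gamma(z)$. Selberg's integral [S], [AAR, Ch. 8] is
$$
\int\limits_{0<x_1<\dots<x_k<1}\prod_{i=1}^k x_i^{a-1}(1-x_i)^{b-1}\,\Delta(x)^{2\gamma}dx
=S_k(a,b):=\prod_{j=0}^{k-1}\frac{\Gamma(a+j\gamma)\Gamma(b+j\gamma)\Gamma(\gamma+j\gamma)}{\Gamma(a+b+(2k-2-j)\gamma)\,\Gamma(\gamma)} .
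$$
It holds for $\Re a,\Re b>0$ and $\Re\gamma>-\min\{1/k,\ \Re a/(k-1),\ \Re b/(k-1)\}$.

Fix integers $n\ge m\ge1$; the case $m=0$ of what follows is Selberg's integral. For $x\in[0,1]^n$ and $0<u_1<\dots<u_m<1$, put
$$
h_j=\#\{i:x_i>u_j\}-(m-j),\qquad 
X=\prod_{j=1}^m\frac{\sin(\pi\gamma h_j)}{\sin(\pi\gamma(n-m+j))},
$$
$$
w(x)=\Delta(x)^{2\gamma}\prod_{i=1}^n x_i^{a-1}(1-x_i)^{b-1},\qquad
g(x,u)=\frac1{n!}\sum_{\tau\in \mathfrak S_n}\prod_{j=1}^m\frac1{x_{\tau(j)}-u_j}.
$$
Let $D$ be the region where also $0<x_1<\dots<x_n<1$ and all $h_j\ge1$. Since $h_m\ge0$ and $h_j\ge h_{j+1}-1$, if some $h_j\le 0$ then some $h_k=0$. Thus **$X=0$ unless all $h_j\ge1$**.

For $\varepsilon\in\{0,1\}$ define
$$
I_\varepsilon=\int_D X\,g(x,u)^\varepsilon\,w(x)\,\Delta(u)^{2\gamma}\prod_{j}u_j^{c-1}\prod_{i,j}|x_i-u_j|^{-\gamma}\,dx\,du .
$$
Let $U_\varepsilon\subset\mathbb C^4$ be the interior of the set of $(a,b,c,\gamma)$ for which this integral converges absolutely when the piecewise constant factor $X$ is omitted.

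**Theorem (Tarasov–Varchenko).** *Put $\lambda=c-(n-m+1)\gamma$. As meromorphic functions on $U_\varepsilon$,*
$$
I_\varepsilon=R_\varepsilon:=S_n(a,b)\,S_m(c,1-\varepsilon-n\gamma)\prod_{r=0}^{m-1}\frac{(a+(n-1-r)\gamma)_{\lambda-\varepsilon}}{(a+b+(2n-2-r)\gamma)_{\lambda-\varepsilon}} . \tag{1}
$$
*If $\Re a,\Re b,\Re c>0$ and $\Re(a+c)>\varepsilon$, then $(a,b,c,\gamma)\in U_\varepsilon$ whenever $\Re\gamma$ is negative and sufficiently close to $0$.*

To compare with [TV], set
$$(k_1,k_2)=(n,m),\qquad (\alpha,\beta_1,\beta_2)=(b,a,c),\qquad t_i=1-x_i,\qquad s_j=1-u_j.$$
On the chamber that [TV] labels by a map $M$, we have $h_j=k_1-k_2-M(j)+j+1$. So $D$ weighted by $X$ is their chain $C^{k_1,k_2}_\gamma[0,1]$. Cancelling gamma factors in (1) gives
$$
\begin{aligned}
R_\varepsilon={}&\prod_{j=0}^{n-1}\frac{\Gamma(b+j\gamma)\Gamma(\gamma+j\gamma)}{\Gamma(\gamma)}
\prod_{j=0}^{n-m-1}\frac{\Gamma(a+j\gamma)}{\Gamma(a+b+(2n-m-2-j)\gamma)}\\
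&\times\prod_{j=0}^{m-1}\frac{\Gamma(c+j\gamma)\,\Gamma(a+c-\varepsilon-\gamma+j\gamma)\,\Gamma(1-\varepsilon-n\gamma+j\gamma)\,\Gamma(\gamma+j\gamma)}
{\Gamma(c+1-\varepsilon+(2m-n-2-j)\gamma)\,\Gamma(a+b+c-\varepsilon+(n+m-3-j)\gamma)\,\Gamma(\gamma)} .
\end{aligned}\tag{2}
$$
Hence $\varepsilon=1$ is [TV, Theorem 3.2] and $\varepsilon=0$ is [TV, Theorem 3.3].

A condition on $a+c$ is not stated in [TV], but one is needed for convergence. For $n=m=1$, $I_1$ is the product of beta integrals $\mathrm B(c,-\gamma)\,\mathrm B(a+c-\gamma-1,b)$.

### Earlier proofs

* Tarasov and Varchenko first sum a multiple series using dynamical differential equations. A limit gives an exponential integral. Dynamical difference equations and asymptotics then give $I_1$, and relations for $\mathfrak{sl}_3$ singular vectors give $I_0$. See also the account in [RV, §4].
* Warnaar [W1, W2] and Albion, Rains and Warnaar [ARW1] obtain more general integrals, including the $A_n$ extension of $I_0$, as limits of summation theorems for Macdonald polynomials.
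* Fateev and Litvinov [FL] treat an $A_2$ integral containing Jack polynomials by a recursion based on the Okounkov–Olshanski formula. An elliptic $A_n$ analogue is proved in [ARW2] using the elliptic interpolation kernel.

### What is new

The contribution is the proof. It evaluates both integrals with four integrations by parts, and uses no representation theory, dynamical equations, symmetric function theory or multiple series. The exponential integral [TV, Theorem 3.1] becomes a corollary (§6). The series [TV, Theorem 2.3], on which the original proof rests, is neither used nor reproved.

Several ingredients have precedents.

* Integration by parts combined with symmetrization is Aomoto's method [A], and the use of Carlson's theorem goes back to Selberg.
* A description of the chain by nested loops appears in [TV, Theorem 3.4].
* A finite-field analogue of our initial case $\lambda=0$ is used in [RV].
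* The function $F_\lambda$ below is a multiple of a rectangular Jack polynomial [MY], so (4) amounts to a case of Kadell's integral [K].

None of these precedents is assumed. In particular, we prove (4) directly.

## 2. Convergence

**Lemma 1.** *Let $\varepsilon\in\{0,1\}$ and $a,b,c,d>0$, with $a+c>\varepsilon$ and $b+d>\varepsilon$. For all small $\delta>0$, the function*
$$
\Delta(x)^{-2\delta}\Delta(u)^{-2\delta}\prod_{i=1}^n x_i^{a-1}(1-x_i)^{b-1}\prod_{j=1}^m u_j^{c-1}(1-u_j)^{d-1}|x_j-u_j|^{\varepsilon(\delta-1)}
$$
*is integrable on $[0,1]^{n+m}$.*

*Proof.* We may assume $a,b,c,d\le1$. Without the two $\Delta$'s, the function is the density of a product measure $\mu$. Its factors live on the pairs $(x_j,u_j)$ and on the single variables $x_i$ with $i>m$. Splitting at $u=x/2$ and $u=(1+x)/2$ shows that
$$
\int_0^1u^{c-1}(1-u)^{d-1}|x-u|^{\delta-1}du\le \mathrm{const}\cdot x^{c-1}(1-x)^{d-1},
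$$
and likewise with $a,b$ in place of $c,d$. So $\mu$ is finite, and its one-variable marginals have densities in $L^p$ for some $p>1$ independent of $\delta$.

Each of the $N=\binom n2+\binom m2$ factors of $\Delta(x)^{-2\delta}\Delta(u)^{-2\delta}$ involves two $\mu$-independent variables. By Hölder's inequality it lies in $L^N(\mu)$ once $2\delta N<1-1/p$. By Hölder's inequality again, the product is integrable. ∎

Take $\delta=-\Re\gamma$ and $d=1$, and bound $g$ term by term. This proves the convergence assertion of the theorem.

From now on fix $\delta_0\in(0,\frac1{2n})$ such that Lemma 1 holds for $0<\delta\le\delta_0$ and both values of $\varepsilon$, with exponents $(a,b,c,d)=(1,1,\frac12,\frac12)$.

## 3. Integration by parts on an ellipse

For $0<\eta\le1$, let $E$ be the ellipse $\{\sin^2(\theta+\mathrm i\eta):0\le\theta<\pi\}$, oriented counterclockwise. Its foci are $0$ and $1$. To $y_j=\sin^2(\theta_j+\mathrm i\eta)$ associate $u_j=\sin^2\theta_j$, so that $|d\theta_j|=\frac12u_j^{-1/2}(1-u_j)^{-1/2}|du_j|$.

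From $\sin^2p-\sin^2q=\sin(p+q)\sin(p-q)$ and $|\sin p|\ge|\sin\Re p|$ we get
$$
|y_j-y_k|\ge|u_j-u_k|,\qquad |y_j-x_i|\ge|u_j-x_i|\quad(0\le x_i\le1). \tag{3}
$$

For an integer $\lambda\ge0$, $x\in[0,1]^n$ and $y\in E^m$, define
$$
K_\lambda=\prod_j y_j^\lambda\ \prod_{i,j}\Big(1-\frac{x_i}{y_j}\Big)^{-\gamma}\prod_{j\ne k}\Big(1-\frac{y_k}{y_j}\Big)^{\gamma},
$$
using principal branches. The ellipse avoids $[0,1]$ and meets each ray from $0$ once. So none of the parentheses takes a value in $(-\infty,0]$ when the $y_j$ are distinct. The function $K_\lambda$ is symmetric in $x$ and in $y$.

For a function $f(x,y)$ put
$$
[f]_\lambda(x)=\oint_{E^m}fK_\lambda\prod_j\frac{dy_j}{2\pi\mathrm i\,y_j},\qquad
\langle f\rangle_\lambda=\frac1{n!}\int_{[0,1]^n}[f]_\lambda(x)\,w(x)\,dx .
$$
Write $F_\lambda=[1]_\lambda$ and $\mathbf 1=(1,\dots,1)$.

**Proposition 2.** *For $a,b>1$, $\Re\gamma>-\delta_0$ and integers $\lambda\ge0$,*
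$$
\langle1\rangle_\lambda=S_n(a,b)\,F_\lambda(\mathbf 1)\prod_{r=0}^{m-1}\frac{(a+(n-1-r)\gamma)_\lambda}{(a+b+(2n-2-r)\gamma)_\lambda}, \tag{4}
$$
$$
\langle g\rangle_{\lambda+1}\prod_{r=0}^{m-1}\big((r-n)\gamma\big)=\langle1\rangle_\lambda\prod_{r=0}^{m-1}\big(\lambda+(n-r)\gamma\big). \tag{5}
$$

*Proof.* By (3) and Lemma 1, all sides are holomorphic for $\Re\gamma>-\delta_0$. We may therefore assume $\gamma>1$. Then $K=K_\lambda$ is $C^1$, and the integrations by parts below have no boundary terms. The simple poles on the diagonals are absorbed by the zeros of $K$ and $w$.

Dropping the subscript $\lambda$, we have
$$
y_j\partial_{y_j}\log K=\lambda-\gamma\sum_i\frac{x_i}{y_j-x_i}+\gamma\sum_{k\ne j}\frac{y_j+y_k}{y_j-y_k},\qquad
x_i\partial_{x_i}\log K=\gamma\sum_j\frac{x_i}{y_j-x_i}. \tag{6}
$$

If $f$ is antisymmetric in two of the $y$'s, then $[f]=0$. If it is antisymmetric in two of the $x$'s, then $\langle f\rangle=0$. For scalar variables $\xi,\xi',z,z'$ put
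$$
Q=Q(z,z';\xi)=\frac{z+z'}{z-z'}+\frac{\xi}{z'-\xi},\qquad
P=P(\xi,\xi';z)=\frac{2\xi}{\xi-\xi'}-\frac{\xi'}{z-\xi'} .
$$
Clearing denominators exhibits three antisymmetric functions:
$$
\frac{z}{z-\xi}\,Q=\frac{zz'(z+z'-2\xi)}{(z-z')(z-\xi)(z'-\xi)}, \tag{7a}
$$
$$
\frac{zz'}{z-\xi}\,(Q+1)=\frac{zz'\,(2zz'-\xi(z+z'))}{(z-z')(z-\xi)(z'-\xi)}, \tag{7b}
$$
$$
\frac{(1-\xi)(P-1)+\xi}{z-\xi}=\frac{(\xi+\xi')(z+\xi\xi')-2\xi\xi'(1+z)}{(\xi-\xi')(z-\xi)(z-\xi')}. \tag{7c}
$$

For $0\le r<m$, write
$$\varphi=y_1\cdots y_r,\qquad z=y_{r+1},\qquad T_k=\frac{z+y_k}{z-y_k}.$$

**Step 1: differentiate in $z$.** The following functions are antisymmetric in $z,y_k$:

* $\varphi(T_k+1)$ and $\varphi zT_k$, for $k\le r$;
* $\varphi T_k$ and $\varphi z(T_k-1)$, for $k>r+1$.

Integrating $z\partial_z(\varphi K)$ and $z\partial_z(\varphi zK)$ against $\prod_j dy_j/y_j$ therefore gives, for every $x$,
$$
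\gamma\sum_i\Big[\frac{\varphi z}{z-x_i}\Big]=p_r[\varphi],\qquad
\gamma\sum_i\Big[\frac{\varphi z\,x_i}{z-x_i}\Big]=q_r[\varphi z], \tag{8}
$$
where $p_r=\lambda+(n-r)\gamma$ and $q_r=\lambda+1+(m-1-r)\gamma$.

**Step 2: scale $x_1$ and $z$ together.** Put
$$
B=\Big\langle\frac{\varphi z}{z-x_1}\Big\rangle,\qquad C=\Big\langle\frac{\varphi z\,x_1}{z-x_1}\Big\rangle,\qquad H=\frac{\varphi z(1-x_1)}{z-x_1},
$$
so that $\langle H\rangle=B-C$. Apply $x_1\partial_{x_1}+z\partial_z$ to $x_1wHK$, and integrate against $x_1^{-1}dx\prod_j dy_j/y_j$. This operator kills every function of $x_1/z$, so by (6),
$$
0=(a+\lambda)\langle H\rangle-bC+\gamma\sum_{i>1}\langle H\,P(x_1,x_i;z)\rangle+\gamma\sum_{k\ne r+1}\langle H\,Q(z,y_k;x_1)\rangle .
$$
By (7c), each term of the first sum equals $\langle H\rangle-C$. In the second sum, the terms with $k>r+1$ vanish by (7a), and those with $k\le r$ equal $-\langle H\rangle$ by (7b). Hence
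$$(a+\lambda+(n-1-r)\gamma)(B-C)=(b+(n-1)\gamma)\,C,$$
that is,
$$
C=\rho_rB,\qquad \rho_r=\frac{a+(n-1-r)\gamma+\lambda}{a+b+(2n-2-r)\gamma+\lambda}. \tag{9}
$$

**Step 3: proof of (4).** At $x=\mathbf 1$ the two left sides in (8) coincide. Integrated against $w/n!$, they become $n\gamma B$ and $n\gamma C$. Thus
$$
q_r[\varphi z](\mathbf 1)=p_r[\varphi](\mathbf 1),\qquad q_r\langle\varphi z\rangle=\rho_r\,p_r\langle\varphi\rangle .
$$
Apply these for $r=0,\dots,m-1$ and use $y_1\cdots y_mK_\lambda=K_{\lambda+1}$. This gives
$$
F_{\lambda+1}(\mathbf 1)=F_\lambda(\mathbf 1)\prod_r\frac{p_r}{q_r},\qquad
\langle1\rangle_{\lambda+1}=\langle1\rangle_\lambda\prod_r\frac{p_r}{q_r}\,\rho_r .
$$
So (4) for $\lambda$ implies (4) for $\lambda+1$.

By (6) and the first identity in (8) with $r=0$, we have $\sum_ix_i\partial_{x_i}F_\lambda=m\lambda F_\lambda$. Hence $F_0$ is constant on rays. Being continuous at $0$, it is constant on $[0,1]^n$. So (4) for $\lambda=0$ is Selberg's integral.

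**Step 4: proof of (5).** Put $\psi_r=\prod_{k\le r}y_k/(y_k-x_k)$, and integrate $w\,z\partial_z(\psi_rK)$ using (6).

For $k>r+1$ the term $\psi_rT_k$ is antisymmetric. For $k\le r$, combine two terms of (6):
$$T_k-\frac{x_k}{z-x_k}=-Q(y_k,z;x_k).$$
Its product with $\psi_r$ is antisymmetric by (7a). Using the symmetry in $x$, what remains is
$$
0=\lambda\langle\psi_r\rangle-\gamma\sum_{i>r}\Big\langle\frac{\psi_r\,x_i}{z-x_i}\Big\rangle
=\lambda\langle\psi_r\rangle-(n-r)\gamma\big(\langle\psi_{r+1}\rangle-\langle\psi_r\rangle\big).
$$
Thus $(n-r)\gamma\langle\psi_{r+1}\rangle=p_r\langle\psi_r\rangle$. Since $\psi_0=1$ and $\langle\psi_m\rangle_\lambda=(-1)^m\langle g\rangle_{\lambda+1}$, this proves (5). ∎

## 4. Flattening the ellipse

**Lemma 3.** *Let $a,b>1$ and $-\delta_0<\gamma<0$. Let $\lambda\ge2$ be an integer, and put $c=\lambda+(n-m+1)\gamma$. As $\eta\to0$,*
$$
\langle g^\varepsilon\rangle_\lambda\to\kappa\, I_\varepsilon,\qquad F_\lambda(\mathbf 1)\to\kappa\, S_m(c,1-n\gamma),
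$$
*where $\kappa=m!\,\pi^{-m}\prod_{j=1}^m\sin(\pi\gamma(n-m+j))\ne0$.*

*Proof.* We have $c>1$ and
$$
\Big|\frac{K_\lambda}{y_1\cdots y_m}\Big|=\Delta(y)^{2\gamma}\prod_j|y_j|^{c-1}\prod_{i,j}|x_i-y_j|^{-\gamma}. \tag{10}
$$
Parametrize by the $\theta_j$. The derivatives $dy_j/d\theta_j$ are bounded uniformly in $\eta$. By (3), with $\delta=-\gamma$, the integrand of $\langle g^\varepsilon\rangle_\lambda$ is bounded by
$$
\mathrm{const}\cdot\Delta(x)^{-2\delta}\Delta(u)^{-2\delta}\sum_{\tau\in\mathfrak S_n}\prod_j|x_{\tau(j)}-u_j|^{\varepsilon(\delta-1)} .
$$
The integrand of $F_\lambda(\mathbf 1)$ is bounded by $\mathrm{const}\cdot\Delta(u)^{-2\delta}$. Both bounds are integrable against $dx\,d\theta$ by the choice of $\delta_0$. So we may pass to the limit under the integral.

The modulus (10) tends to the same expression with $u$ in place of $y$. It remains to find the phase.

By symmetry, restrict to $0<u_1<\dots<u_m<1$ and multiply by $m!$. Each $u_j$ comes from two points $y_j\in E$, distinguished by the sign $\sigma_j$ of $\Im y_j$. The parentheses in $K_\lambda$ that tend to negative numbers are
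$$
1-x_i/y_j\quad(x_i>u_j),\qquad\qquad 1-y_k/y_j\quad(k>j).
$$
For small $\eta$, both kinds have imaginary part of sign $\sigma_j$. For the second kind, this is because $|\arg y_k|<|\arg y_j|$ on the ellipse and both arguments tend to $0$. So the phase tends to $\prod_je^{-\mathrm i\pi\gamma\sigma_jh_j}$.

The orientation gives $dy_j\to-\sigma_j\,du_j$. The sum over signs therefore factorizes, with $j$-th factor
$$
\sum_{\sigma_j=\pm1}\frac{-\sigma_j\,e^{-\mathrm i\pi\gamma\sigma_jh_j}}{2\pi\mathrm i}=\frac{\sin(\pi\gamma h_j)}{\pi}.
$$
The total coefficient is thus $\kappa X$.

The limiting integrand is symmetric in $x$, and $X=0$ unless all $h_j\ge1$. This gives the first limit. At $x=\mathbf 1$ we have $h_j=n-m+j$, so $X=1$, and Selberg's integral gives the second. ∎

## 5. Proof of the theorem

Fix $a,b>1$ and $-\delta_0<\gamma<0$, and regard $I_\varepsilon$ and $R_\varepsilon$ as functions of $c$. Let $\eta\to0$ in (4) and (5). For $c\in(n-m+1)\gamma+\{2,3,\dots\}$, Lemma 3 gives
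$$
I_0(c)=R_0(c),\qquad I_1(c+1)=R_0(c)\prod_{j=0}^{m-1}\frac{c+j\gamma}{(j-n)\gamma}=R_1(c+1).
$$
The last equality holds because the product equals $S_m(c+1,-n\gamma)/S_m(c,1-n\gamma)$.

We use Carlson's theorem in its simplest form [AAR, §2.8]: *a bounded holomorphic function on a right half-plane that vanishes at $c_0,c_0+1,c_0+2,\dots$ is identically zero.*

On $\Re c>1$, the function $I_\varepsilon$ is holomorphic and bounded, because $|u_j^{c-1}|\le1$. By (2) and Stirling's formula, $R_\varepsilon$ is holomorphic there and is $O(|c|^\ell)$ for some integer $\ell\ge0$. Carlson's theorem applied to $c^{-\ell}(I_\varepsilon-R_\varepsilon)$ proves (1) for all $a,b,c>1$ and $-\delta_0<\gamma<0$.

Finally, without $X$, the modulus of the integrand is a convex function of the real parts of $a,b,c,\gamma$. Hence $U_\varepsilon$ is convex. By dominated convergence, the integral over each chamber of $D$ is holomorphic on $U_\varepsilon$, so $I_\varepsilon$ is meromorphic there. It agrees with $R_\varepsilon$ on a nonempty open subset of $U_\varepsilon\cap\mathbb R^4$, and therefore on all of $U_\varepsilon$. ∎

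## 6. The exponential integral

In the variables $t_i=1-x_i$ and $s_j=1-u_j$, put
$$
G=X\,g\,\Delta(t)^{2\gamma}\Delta(s)^{2\gamma}\prod_i t_i^{b-1}\prod_{i,j}|t_i-s_j|^{-\gamma}.
$$
Since $X$ depends only on the order of the variables, $G$ extends homogeneously to the cone
$$
D_\infty=\{0<t_n<\dots<t_1,\quad 0<s_m<\dots<s_1,\quad s_j>t_{n-m+j}\text{ for all }j\}.
$$

**Corollary** ([TV, Theorem 3.1]). *Let $\Re b,\Re\beta_1,\Re\beta_2>0$, and let $\Re\gamma$ be negative and sufficiently close to $0$. Then*
$$
\begin{aligned}
\int_{D_\infty}G\,e^{-\beta_1\sum t_i-\beta_2\sum s_j}\,dt\,ds={}&\beta_1^{(n-m)(\gamma-b-n\gamma)}\,\beta_2^{m(n-m+1)\gamma}\,(\beta_1+\beta_2)^{m(\gamma-b-n\gamma)}\\
&\times\prod_{j=0}^{n-1}\frac{\Gamma(b+j\gamma)\Gamma(\gamma+j\gamma)}{\Gamma(\gamma)}\prod_{j=0}^{m-1}\frac{\Gamma(j\gamma-n\gamma)\Gamma(\gamma+j\gamma)}{\Gamma(\gamma)} .
\end{aligned}
$$

*Proof.* The form $G\,dt\,ds$ is homogeneous of degree $\nu=nb+(n(n-1)+m(m-1)-nm)\gamma$. By Lemma 1 it is absolutely integrable on the part of $D_\infty$ in the unit cube. By homogeneity, the displayed integral then converges absolutely.

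Take $a=1+L\beta_1$ and $c=1+L\beta_2$ with $L>0$. Rescaling gives
$$
L^\nu I_1=\int_{D_\infty\cap[0,L]^{n+m}}G\,\prod_i(1-t_i/L)^{L\beta_1}\prod_j(1-s_j/L)^{L\beta_2}\,dt\,ds .
$$
Since $|(1-t/L)^{L\beta}|\le e^{-t\Re\beta}$, this tends to the left side of the corollary as $L\to\infty$. By (2) and $\Gamma(z+p)/\Gamma(z+q)\sim z^{p-q}$, the quantity $L^\nu R_1$ tends to the right side. ∎
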